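\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bc}{\bs{c}}
\newcommand{\bn}{\bs{n}}
\newcommand{\be}{\bs{e}}
\newcommand{\bphi}{\bs{\phi}}
\newcommand{\bet}{\bs{\eta}}
\newcommand{\vD}{\bs{v}_{\mathrm D}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bB}{\bs{B}}
\newcommand{\bC}{\bs{C}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bG}{\bs{G}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bP}{\bs{P}}
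\newcommand{\bR}{\bs{R}}
\newcommand{\bS}{\bs{S}}
\newcommand{\bU}{\bs{U}}
\newcommand{\Fe}{\bs{F}_{\mathrm e}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Wel}{W_{\mathrm{el}}}
\newcommand{\Why}{W_{\mathrm{hy}}}
\newcommand{\Wpf}{W_{\mathrm{pf}}}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GL}{\mathrm{GL}_+(d)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\intO}{\int_\Omega}
\newcommand{\tdots}{\mathbin{\vdots}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The optimal determinant exponent in a model for phase separation coupled with finite-strain viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
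\maketitle

\begin{abstract}
We consider the model of Eiter and Schmeller, which couples a Cahn--Hilliard equation to a swelling Kelvin--Voigt solid of second grade under time-dependent Dirichlet conditions. Let the hyperstress potential grow with a power $\beta>d$, and let the elastic energy penalize compression like $(\det\bF)^{-q}$. The existence theory for such materials rests on the Healey--Kr\"omer condition $q\geq q_*:=\beta d/(\beta-d)$. We show that the true threshold is $q_*-1$. For $q\geq q_*-1$ and an elastic stress that resists compression, global weak solutions exist for boundary data of any size and satisfy the energy inequality with the full dissipation. For every $q<q_*-1$ we give an example in which no such solution exists. The main tool is a pressure estimate, obtained by testing the force balance with a field that is built from shortest paths in a Whitney-type covering.
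\end{abstract}

\noindent\textbf{MSC2020:} 35A01, 35A15, 35K55, 35Q74, 74A30, 74B20\\
\textbf{Keywords:} Finite-strain elasticity, nonsimple material, Kelvin--Voigt rheology, Cahn--Hilliard equation, positivity of the Jacobian, incremental minimization, nonexistence

\section{Introduction}

A hydrogel may separate into swollen and dry regions while undergoing large deformations. Eiter and Schmeller~\cite{ES} describe this process by a Cahn--Hilliard equation for a phase field $\psi$, coupled to a quasistatic force balance for the deformation $\bv$. The solid has a frame-indifferent viscosity, and it is of second grade in the sense of Toupin~\cite{Toupin}. Its stored energy controls $|\nabla^2\bv|^\beta$ and $(\det\nabla\bv)^{-q}$. They construct global weak solutions when $\beta>d$ and
\begin{equation}\label{eq:HK}
q\geq q_*:=\frac{\beta d}{\beta-d},
\end{equation}
provided that the second derivatives of the boundary data are small.

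In this paper we determine the optimal range of $q$, and we remove the smallness condition. Theorem~\ref{thm:existence} gives global weak solutions for all $q\geq q_*-1$. Theorem~\ref{thm:optimal} shows that this fails for every $q<q_*-1$, even for the standard hyperstress potential and for boundary data at rest. For $q<q_*$ we assume that the elastic stress resists compression, as it does for Ogden-type energies, and we obtain positivity of the determinant outside a closed null set of times. For $q\geq q_*$ there is no additional assumption and no exceptional time.

Condition~\eqref{eq:HK} goes back to Healey and Kr\"omer~\cite{HK}, who showed that it turns a bound on the energy into a positive lower bound on $\det\nabla\bv$. Mielke and Roub\'i\v{c}ek~\cite{MR} based their theory of large-strain thermoviscoelasticity on this fact. To our knowledge, it underlies all later large-data existence results for weak solutions in this setting; see for instance~\cite{BFK,vOL,Machill,ES,BFHKM}. The recent work~\cite{BFHKM} treats time-dependent Dirichlet data in thermoviscoelasticity without a smallness condition, again under~\eqref{eq:HK}. Campbell, Hencl, Menovschikov and Schwarzacher~\cite{CHMS} proved that for $q<q_*$ the determinant of a deformation with finite energy can vanish on a set of positive dimension. Hence \eqref{eq:HK} cannot be improved by using the energy alone. They left open whether minimizers behave better, and our results bear on this question too; see Remarks~\ref{rem:static1} and~\ref{rem:static2}.

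We use the force balance instead of the energy. The pressure behaves like $(\det\nabla\bv)^{-q-1}$, so an $L^1$ bound for it gains one power. To obtain this bound we need a test function that expands the material wherever it is nearly collapsed. It must respect the Dirichlet condition, and it must be aligned with $\nabla\bv$ so precisely that the Korteweg stress, which is also singular, contributes with the right sign. We construct such a function on a covering in the style of Whitney~\cite{Whitney}. Its norm grows sublinearly in the quantity to be estimated, and this closes the estimate. The remaining tools are known. We transport deformations along the boundary data as in~\cite{FM,ES}, use frame-indifferent increments as in~\cite{FK,BFHKM}, and recover the full dissipation by De Giorgi's variational interpolation~\cite{AGS}. The counterexample uses Widman's hole-filling technique~\cite{Widman}.

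\paragraph{Outline}
Section~\ref{sec:main} contains the model and the two theorems. Section~\ref{sec:prelim} collects properties of the energy and two rigidity statements, and Section~\ref{sec:pressure} proves the pressure estimate. We construct time-discrete solutions in Section~\ref{sec:discrete} and pass to the limit in Section~\ref{sec:limit}. The counterexample is given in Section~\ref{sec:optimal}.

\paragraph{Notation}
Throughout, $\Omega\subset\R^d$ with $d\in\{2,3\}$ is a bounded Lipschitz domain, and $\GD\subset\partial\Omega$ satisfies $\mathcal H^{d-1}(\GD)>0$. We write $|\cdot|$ for Euclidean norms and $\norm{\cdot}_r$ for the norm of $L^r(\Omega)$, and we omit target spaces. The set $\GL$ consists of the matrices with positive determinant, and $\cof\bA=(\det\bA)\bA^{-T}$ for $\bA\in\GL$. For a deformation $\bv$ and a vector field $\bw$ we put
\[
\bF=\nabla\bv,\qquad J=\det\bF,\qquad \bC=\bF^T\bF,\qquad e_{\bF}(\bw)=\bF^T\nabla\bw+\nabla\bw^T\bF.
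\]
Indices and accents on $\bv$ carry over to these quantities. The letters $c,C$ denote positive constants that may change from line to line.

\section{Main results}\label{sec:main}

\subsection{The model}

Swelling is described by a function $g$ through the elastic part $\Fe=\bF/g(\psi)$ of the deformation gradient. The free energy density is
\[
W=\Wel(\Fe)+\Why(\nabla\bF)+\Wpf(\psi,\nabla\psi,\bF).
\]
The system introduced in~\cite{ES} reads
\begin{subequations}\label{eq:pde}
\begin{align}
\partial_t\psi=\Delta\mu,\qquad \mu&=\partial_\psi W-\dv\partial_{\nabla\psi}W &&\text{in }(0,T)\times\Omega,\\
\dv\big[\partial_{\bF}W+2\bF\bS-\dv\partial_{\bG}\Why(\nabla\bF)\big]&=0&&\text{in }(0,T)\times\Omega,\\
\bv&=\vD&&\text{on }(0,T)\times\GD,\\
(\bv,\psi)(0)&=(\bv^0,\psi^0)&&\text{in }\Omega.
\end{align}
\end{subequations}
Here $\bS=\DD(\bC,\psi)\partial_t\bC$, and $2\bF\bS$ is the viscous stress derived from the potential $\frac12\partial_t\bC:\DD\,\partial_t\bC$. All other boundary conditions are the natural ones and are encoded in the weak formulation below.

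\subsection{Assumptions}

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The exponents satisfy $\beta>d$, $p\geq2\beta$ and $q>0$. We set $\lambda:=1-d/\beta$, so that $q_*=d/\lambda$.
\item\label{A2} $\Wel\in C^1(\GL)$, and for all $\bA\in\GL$ we have
\[
\Wel(\bA)\geq c\big(|\bA|^p+(\det\bA)^{-q}\big),\qquad |\partial_{\bA}\Wel(\bA)\bA^T|\leq C(1+\Wel(\bA)).
\]
\item\label{A3} $\Why\in C^1(\R^{d\times d\times d})$ is convex and nonnegative, and $c|\bG|^\beta-C\leq\Why(\bG)\leq C(1+|\bG|^\beta)$.
\item\label{A4} $\Wpf=\frac a4(\psi^2-1)^2+\frac b2|\bF^{-T}\nabla\psi|^2$ with $a,b>0$.
\item\label{A5} $\DD(\bC,\psi)$ is a self-adjoint operator on symmetric matrices that depends continuously on $(\bC,\psi)$, and $c|\bA|^2\leq\bA:\DD(\bC,\psi)\bA\leq C|\bA|^2$.
\item\label{A6} $g\in C^1(\R)$ is positive, and $g$, $1/g$ and $g'$ are bounded.
\item\label{A7} $\vD\in C^1([0,T];C^2(\R^d;\R^d))$, and $\nabla\vD$, $(\nabla\vD)^{-1}$, $\nabla^2\vD$, $\partial_t\nabla\vD$ and $\partial_t\nabla^2\vD$ are bounded on $[0,T]\times\R^d$.
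\end{enumerate}
For $q<q_*$ we also use the following condition.
\begin{enumerate}[label=(R)]
\item\label{R} \emph{Resistance to compression}: For each $L>0$ there are $c_L,C_L>0$ such that all $\bA\in\GL$ with $|\bA|\leq L$ satisfy
\[
-\partial_{\bA}\Wel(\bA):\cof\bA\geq c_L(\det\bA)^{-q-1}|\cof\bA|^2-C_L(1+\Wel(\bA)).
\]
\end{enumerate}

\begin{remark}\label{rem:R}
Condition~\ref{R} holds if $\Wel(\bA)=W_0(\bA)+f(\det\bA)$ with $W_0\in C^1(\R^{d\times d})$ and $f'(J)\leq-cJ^{-q-1}$ for small $J$. This includes the Ogden-type energy $c_1|\bA|^p+c_2(\det\bA)^{-q}$ considered in~\cite{ES}.
\end{remark}

\begin{remark}
Assumptions~\ref{A1}--\ref{A7} are those of~\cite{ES}, where the bound on $g'$ is used in the proofs, with several requirements omitted. We need neither $\Wel\in C^2$, nor strict convexity of $\Why$, nor the uniform continuity conditions on stress and hyperstress. The second inequality in~\ref{A2} is Ball's condition~\cite{Ball}. Note that \ref{A3} implies $|\partial_{\bG}\Why(\bG)|\leq C(1+|\bG|^{\beta-1})$.
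\end{remark}

\subsection{Functional setup}

Let $X=W^{2,\beta}(\Omega;\R^d)$. This space embeds into $C^{1,\lambda}(\overline\Omega)$, and compactly into $C^1(\overline\Omega)$. We define
\begin{gather*}
X_0=\{\bw\in X\mid \bw=0\text{ on }\GD\},\qquad \U(t)=\{\bv\in X\mid\bv=\vD(t)\text{ on }\GD\},\\
\U_+(t)=\{\bv\in\U(t)\mid J>0\text{ on }\overline\Omega\}.
\end{gather*}
For $\psi\in H^1(\Omega)$, the free energy is $\E(\bv,\psi)=\intO W\dx$ if $J>0$ a.e., and $\E(\bv,\psi)=\infty$ otherwise. If $\bv\in\U_+(t)$, then $\Fe$ takes its values in a compact subset of $\GL$. By dominated convergence, $\E$ then has the partial derivatives
\begin{align*}
\langle\D_{\bv}\E(\bv,\psi),\bw\rangle&=\intO\Pi:\nabla\bw+\partial_{\bG}\Why(\nabla^2\bv)\tdots\nabla^2\bw\dx,\\
\langle\D_\psi\E(\bv,\psi),\zeta\rangle&=\intO\partial_\psi W\,\zeta+b\,\bC^{-1}\nabla\psi\cdot\nabla\zeta\dx,
\end{align*}
where, with $\bet=\bF^{-T}\nabla\psi$,
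\[
\Pi=\big[\partial_{\bA}\Wel(\Fe)\Fe^T-b\,\bet\otimes\bet\big]\bF^{-T},\qquad
\partial_\psi W=a(\psi^3-\psi)-\tfrac{g'(\psi)}{g(\psi)}\partial_{\bA}\Wel(\Fe):\Fe.
\]

By~\ref{A7} and Hadamard's theorem, each $\vD(t)$ is a diffeomorphism of $\R^d$. The velocity field $\bphi(t):=\partial_t\vD(t)\circ\vD(t)^{-1}$ has bounded and continuous spatial derivatives of first and second order. The power of the boundary data is
\begin{equation}\label{eq:power}
\PP(t,\bv,\psi,\bS)=\langle\D_{\bv}\E(\bv,\psi),\bphi(t,\bv)\rangle+\intO\bS:e_{\bF}(\bphi(t,\bv))\dx.
\end{equation}

\subsection{Existence of weak solutions}

Let $\bv^0\in\U_+(0)$ and $\psi^0\in H^1(\Omega)$. We call $(\bv,\psi)$ a \emph{weak solution} to~\eqref{eq:pde} if it attains these initial values and the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\bv\in L^\infty(0,T;X)\cap C([0,T];C^1(\overline\Omega))$ with $\bv(t)\in\U(t)$, and $\bC\in H^1(0,T;L^2(\Omega))$.
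\item The closed set $\Theta=\{t\in[0,T]\mid\bv(t)\notin\U_+(t)\}$ has measure zero, and $\bv\in H^1(I;H^1(\Omega))$ for every compact interval $I\subset[0,T]\setminus\Theta$.
\item $\psi\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$.
\item There is $\mu\in L^2(0,T;H^1(\Omega))$ such that, with $\bS=\DD(\bC,\psi)\partial_t\bC$, for a.a.~$t$ and all $\zeta\in H^1(\Omega)$ and $\bw\in X_0$,
\begin{align}
\langle\partial_t\psi,\zeta\rangle&=-\intO\nabla\mu\cdot\nabla\zeta\dx,\label{eq:diff}\\
\langle\D_\psi\E(\bv,\psi),\zeta\rangle&=\intO\mu\,\zeta\dx,\label{eq:chem}\\
\langle\D_{\bv}\E(\bv,\psi),\bw\rangle&=-\intO\bS:e_{\bF}(\bw)\dx.\label{eq:mech}
\end{align}
\end{enumerate}
If $\Theta=\emptyset$, this is the notion of weak solution from~\cite{ES}, where it is expressed in the variable $\bs y=\vD(t)^{-1}\circ\bv$.

\begin{theorem}[Existence of weak solutions]\label{thm:existence}
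Let \ref{A1}--\ref{A7} hold, and assume that
\[
\text{\upshape(a)}\ \ q\geq q_*\qquad\text{or}\qquad\text{\upshape(b)}\ \ q\geq q_*-1\ \text{ and \ref{R} holds}.
\]
Then for all $\bv^0\in\U_+(0)$ and $\psi^0\in H^1(\Omega)$ there is a weak solution to~\eqref{eq:pde} that satisfies
\begin{equation}\label{eq:EDI}
\E(\bv(t),\psi(t))+\int_0^t\!\!\intO|\nabla\mu|^2+\partial_t\bC:\DD(\bC,\psi)\partial_t\bC\dx\ds
\leq\E(\bv^0,\psi^0)+\int_0^t\PP(s,\bv,\psi,\bS)\ds
\end{equation}
for every $t\in[0,T]$. Moreover, $\bF^{-1}\in L^{2q_*}(0,T;L^{q_*}(\Omega))$. In case {\upshape(a)} we have $\Theta=\emptyset$.
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:optimal}
Let \ref{A1} hold with $q<q_*-1$, and let $T>0$. Take $\Why(\bG)=|\bG|^\beta/\beta$, $g\equiv1$, $\psi^0\equiv1$ and any $a,b>0$. Then there are $\Omega$ and $\GD$, a linear time-independent map $\vD$ satisfying~\ref{A7}, a frame-indifferent $\Wel$ satisfying \ref{A2} and~\ref{R}, a constant viscosity $\DD=\nu\,\mathrm{Id}$ with $\nu>0$, and $\bv^0\in\U_+(0)$ such that no weak solution to~\eqref{eq:pde} satisfies~\eqref{eq:EDI}.
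\end{theorem}

The proofs are completed in Sections~\ref{sec:limit} and~\ref{sec:optimal}.

Case (a) gives the existence result of~\cite{ES} without the smallness condition. Case (b) admits, for example, $q=d$ as soon as $\beta\geq d(d+1)$, whereas \eqref{eq:HK} excludes $q=d$ for every $\beta$. For time-independent $\vD$ we have $\PP=0$, and the dissipation in~\eqref{eq:EDI} is twice the one in the estimate of~\cite{ES}. For moving data, the first term in~\eqref{eq:power} is the power used in~\cite{ES}. The second one, the power of the viscous stress, does not appear there. By~\eqref{eq:mech}, their sum depends only on the values of $\partial_t\vD$ on $\GD$.

We do not know whether $\Theta$ can be nonempty in case (b). The range $\beta\leq d$ is not addressed here.

\section{Preliminary results}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:limit} we work under the assumptions of Theorem~\ref{thm:existence}, so that $q\geq q_*-1>1$. For $\eps\in[0,1]$ we use the regularized quantities
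\[
\E_\eps=\E+\eps\intO J^{-q_*}\dx,\qquad \Pi_\eps=\Pi-\eps q_*J^{-q_*}\bF^{-T},
\]
and $\PP_\eps$ is defined by~\eqref{eq:power} with $\E_\eps$ in place of $\E$. Constants are independent of $\eps$ and $t$. By~\ref{A2} and~\ref{A6},
\begin{equation}\label{eq:kirchhoff}
\norm{\Pi_\eps\bF^T}_1+\norm{\partial_\psi W}_1+\norm{\bF}_{2\beta}^{2\beta}+\norm{\nabla^2\bv}_\beta^\beta\leq C(1+\E_\eps(\bv,\psi)).
\end{equation}

\subsection{Properties of the energy functional}

\begin{lemma}\label{lem:energy}
The functional $\E_\eps$ is weakly sequentially lower semicontinuous on $X\times H^1(\Omega)$. If $\bv\in\U(t)$ and $\E(\bv,\psi)\leq E$, then:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\norm{\bv}_X+\norm{\psi}_{H^1}\leq C_E$.
\item If $\intO|\bF^{-1}|^{q_*}\dx\leq N$ or $\intO J^{-q_*}\dx\leq N$, then $J\geq c(E,N)>0$ on $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
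The bound on $\bv$ follows from~\eqref{eq:kirchhoff} and the boundary condition. Then $|\nabla\psi|\leq\norm{\bF}_\infty|\bet|$ and~\ref{A4} give the bound on $\psi$.

Let $(\bv_n,\psi_n)\wto(\bv,\psi)$ with bounded energy. Then $\bF_n\to\bF$ uniformly, and $\psi_n\to\psi$ a.e.\ along a subsequence. Fatou's lemma handles the terms without $\nabla\psi$ or $\nabla^2\bv$ and shows that $J>0$ a.e. The hyperstress term is convex. For the Korteweg term, we use that $\bet_n\wto\bet$ in $L^2(\{J>\delta\})$ and let $\delta\to0$.

Statement (ii) is the argument of Healey and Kr\"omer~\cite{HK}. Let $\sigma(x)$ be the least singular value of $\bF(x)$. It is $\lambda$-H\"older continuous with constant $C_E$, and
\begin{equation}\label{eq:sigma}
\sigma^{-1}\leq|\bF^{-1}|\leq\sqrt d\,\sigma^{-1},\qquad\sigma^d\leq J\leq C_E\,\sigma.
\end{equation}
Under either hypothesis, every $x_0\in\overline\Omega$ therefore satisfies
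\[
\intO\big(\sigma(x_0)+C_E|x-x_0|^\lambda\big)^{-d/\lambda}\dx\leq C_EN.
\]
By the cone property of $\Omega$, the left-hand side tends to infinity as $\sigma(x_0)\to0$, uniformly in $x_0$.
\end{proof}

The next lemma compares states at different times. It is stated in the physical variable, and this is why no smallness of $\nabla^2\vD$ is required.

\begin{lemma}\label{lem:flow}
Let $\bv\in\U_+(t_0)$, $\psi\in H^1(\Omega)$ and $\bS\in L^2(\Omega)$, and set $\bv^{[t]}=\vD(t)\circ\vD(t_0)^{-1}\circ\bv$. Then $\bv^{[t]}\in\U_+(t)$, and $t\mapsto\bv^{[t]}$ belongs to $C^1([0,T];X)$ with derivative $\bphi(t,\bv^{[t]})$. Moreover,
\begin{align}
|\PP_\eps(t_0,\bv,\psi,\bS)|&\leq C(1+\E_\eps(\bv,\psi))(1+\norm{\bS}_2),\label{eq:Pbound}\\
1+\E_\eps(\bv^{[t]},\psi)&\leq \mathrm e^{C|t-t_0|}(1+\E_\eps(\bv,\psi)),\label{eq:flowE}\\
\norm{\bC^{[t]}-\bC}_2^2&\leq C|t-t_0|^2(1+\E_\eps(\bv,\psi)).\label{eq:flowC}
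\end{align}
\end{lemma}

\begin{proof}
The first assertions follow from the chain rule and~\ref{A7}. For $\bw=\bphi(t_0,\bv)$ we have
\[
\Pi_\eps:\nabla\bw=\Pi_\eps\bF^T:\nabla\bphi,\qquad|\nabla^2\bw|\leq C(|\nabla^2\bv|+|\bF|^2),\qquad|e_{\bF}(\bw)|\leq C|\bF|^2.
\]
Since $2\beta>4$, estimate \eqref{eq:kirchhoff} gives~\eqref{eq:Pbound}. As $\frac{\mathrm d}{\mathrm dt}\E_\eps(\bv^{[t]},\psi)=\PP_\eps(t,\bv^{[t]},\psi,0)$, Gronwall's lemma yields~\eqref{eq:flowE}. Finally, $|\partial_t\bC^{[t]}|\leq C|\bF^{[t]}|^2\leq C|\bF|^2$ gives~\eqref{eq:flowC}.
\end{proof}

\subsection{Rigidity}

The viscosity controls only $\partial_t\bC$. Part (i) of the next lemma recovers $\bv$ from $\bC$ even if $J$ has zeros; the bound on the zero set in its proof is a simple instance of the results of~\cite{CHMS}. Part (ii) is a special case of the Korn inequality of Neff~\cite{Neff} and Pompe~\cite{Pompe}.

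\begin{lemma}\label{lem:rigid}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\bv_1,\bv_2\in\U(t)$ have finite energy and $\bC_1=\bC_2$, then $\bv_1=\bv_2$.
\item For each $\bv\in\U_+(t)$ there is $C>0$ such that $\norm{\bw}_{H^1}\leq C\norm{e_{\bF}(\bw)}_2$ for all $\bw\in X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $J_1=J_2=:J$. Let $Z=\{J=0\}$. For $x\in Z$ and $r\leq1$, H\"older continuity gives
\[
\int_{\Omega\cap B(x,r)}J^{-q}\dx\geq cr^{d-\lambda q}\geq cr^\lambda.
\]
So $Z$ is covered by $Cr^{-\lambda}$ balls of radius $2r$. Hence $\mathcal H^1(Z)=0$, and $\Omega\setminus Z$ is connected and dense in $\Omega$. Near each point of $\Omega\setminus Z$, the map $\bv_2\circ\bv_1^{-1}$ is of class $C^1$ with gradient in $\mathrm{SO}(d)$, so it is a rigid motion by Liouville's theorem. It follows that $\bv_2=\bR\bv_1+\bc$ on $\overline\Omega$ with constant $\bR\in\mathrm{SO}(d)$ and $\bc\in\R^d$. This motion fixes $\vD(t,\GD)$, a set of positive $\mathcal H^{d-1}$-measure. It is therefore the identity, since any other such motion fixes at most an affine space of dimension $d-2$.

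(ii) The field $\bs\xi=\bF^T\bw$ satisfies $\nabla\bs\xi+\nabla\bs\xi^T=e_{\bF}(\bw)+2\sum_kw_k\nabla^2v_k$. The classical Korn inequality thus gives
\[
\norm{\bw}_{H^1}\leq C(\norm{e_{\bF}(\bw)}_2+\norm{\bw}_r),\qquad\tfrac1r=\tfrac12-\tfrac1\beta.
\]
Since $\beta>d$, the embedding $H^1(\Omega)\hookrightarrow L^r(\Omega)$ is compact. It remains to consider $\bw\in H^1(\Omega)$ with $e_{\bF}(\bw)=0$ and zero trace on $\GD$. Locally, $\bw\circ\bv^{-1}$ has vanishing symmetric gradient, so $\bw=\bA\bv+\bc$ with a constant skew matrix $\bA$. As in (i), the boundary condition forces $\bA=0$ and $\bc=0$.
\end{proof}

\section{The pressure estimate}\label{sec:pressure}

We first construct the test function. A field of the form $\bB\nabla\bu$ need not be a gradient, but it can be approximated by one with an error proportional to a given weight $\sigma$. What matters is that the cost of this approximation involves the exponent
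\begin{equation}\label{eq:sublinear}
\lambda+\frac1\beta=1-\frac{d-1}{\beta}<1.
\end{equation}

\begin{lemma}\label{lem:test}
Let $\bu\in X_0$, $\bB\in C^{0,\lambda}(\overline\Omega;\R^{d\times d})$ and $\sigma\in C^{0,\lambda}(\overline\Omega)$ have norms at most $L$. Let $\sigma>0$ on $\overline\Omega$, and set $N=1+\intO\sigma^{-q_*}\dx$. Then there is $\bw\in X_0$ with
\[
|\nabla\bw-\bB\nabla\bu|\leq C\min\{1,N^\lambda\sigma\}\quad\text{in }\Omega,\qquad\norm{\nabla^2\bw}_\beta\leq CN^{\lambda+1/\beta},
\]
where $C$ depends only on $\Omega$, $\beta$ and $L$.
\end{lemma}

\begin{proof}
\emph{Step 1: Covering.} Set $\rho=c_0\sigma^{1/\lambda}$. If $|x-y|\leq2\rho(x)$, then $|\sigma(x)-\sigma(y)|\leq L(2c_0)^\lambda\sigma(x)$. We can thus fix $c_0>0$ such that $\rho\leq1$ and
\[
\tfrac12\rho(x)\leq\rho(y)\leq2\rho(x)\qquad\text{for }x,y\in\overline\Omega\text{ with }|x-y|\leq2\rho(x).
\]
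By compactness and Vitali's lemma, there are balls $Q_i=B(x_i,\rho_i)$, $i=1,\dots,n$, with $x_i\in\overline\Omega$ and $\rho_i=\rho(x_i)$, that cover $\overline\Omega$ while the balls $\frac13Q_i$ are disjoint. Since $\rho$ is comparable to $\rho_i$ on $2Q_i\cap\overline\Omega$, the sets $2Q_i\cap\overline\Omega$ have bounded overlap. Hence there is a smooth partition of unity $(\chi_i)$ on $\overline\Omega$ with $\chi_i=0$ outside $2Q_i$ and $|\nabla^k\chi_i|\leq C\rho_i^{-k}$ for $k=1,2$. Each set $\frac13Q_i\cap\Omega$ contributes at least $c$ to the integral of $\rho^{-d}=c_0^{-d}\sigma^{-q_*}$, so that
\begin{equation}\label{eq:count}
n\leq CN.
\end{equation}

\emph{Step 2: A discrete potential.} Consider the graph with vertices $0,1,\dots,n$, where distinct $i,j\geq1$ are joined if $2Q_i\cap2Q_j\cap\overline\Omega\neq\emptyset$, and $i\geq1$ is joined to $0$ if $2Q_i\cap\GD\neq\emptyset$. This graph is connected. Put $\bu_i=\bu(x_i)$, $\bB_i=\bB(x_i)$ and $\bB_{ij}=\frac12(\bB_i+\bB_j)$ for $i,j\geq1$. For the extra vertex, put $\rho_0=0$, $\bu_0=0$ and $\bB_{i0}=\bB_{0i}=\bB_i$. For each edge we define
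\[
\ell_{ij}=\rho_i+\rho_j,\qquad\bs a_{ij}=\bB_{ij}(\bu_i-\bu_j)=-\bs a_{ji},\qquad m_{ij}=\ell_{ij}\min\{1,(n\ell_{ij})^\lambda\}.
\]
Since $\bu$ is Lipschitz and vanishes on $\GD$, we have $|\bu_i-\bu_j|\leq C\ell_{ij}$ for every edge.

Take an oriented simple cycle, and let $\ell$ be the sum of $\ell_{ij}$ over its edges. Its nonzero vertices form a path, so their centers have mutual distance at most $2\ell$. If $k$ is one of these vertices, then $|\bB_{ij}-\bB_k|\leq C\min\{1,\ell^\lambda\}$ along the cycle. Since the differences $\bu_i-\bu_j$ sum to zero, we obtain
\[
\Big|\sum\bs a_{ij}\Big|=\Big|\sum(\bB_{ij}-\bB_k)(\bu_i-\bu_j)\Big|\leq C\ell\min\{1,\ell^\lambda\}.
\]
On the other hand, the cycle has at most $2n$ edges. Those with $\ell_{ij}\geq\ell/(4n)$ make up at least half of $\ell$, whence $\sum m_{ij}\geq\frac\ell8\min\{1,\ell^\lambda\}$. Consequently, there is a constant $C_1$ such that $|\sum\bs a_{ij}|\leq C_1\sum m_{ij}$ for every simple cycle.

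Fix a component $a_{ij}$ of $\bs a_{ij}$, and give the oriented edge $(i,j)$ the weight $a_{ij}+C_1m_{ij}$. No cycle has negative weight, so the least weight $c_i$ of a walk from $i$ to $0$ is finite. It satisfies $c_0=0$ and $c_i-c_j\leq a_{ij}+C_1m_{ij}$. Using both orientations and all components, we obtain vectors $\bc_i$ with $\bc_0=0$ and
\begin{equation}\label{eq:potential}
|\bc_i-\bc_j-\bs a_{ij}|\leq Cm_{ij}\qquad\text{for every edge}.
\end{equation}
For each $i$ joined to $0$ we now replace $\bc_i$ by $\bs a_{i0}=\bB_i\bu_i$, which changes it by at most $Cm_{i0}$. Adjacent balls have comparable radii, so \eqref{eq:potential} persists with a larger constant.

\emph{Step 3: Gluing.} Define
\[
\bP_i=\bc_i+\bB_i(\bu-\bu_i),\qquad\bw=\sum_{i=1}^n\chi_i\bP_i\in X.
\]
If $2Q_i$ meets $\GD$, then $\bP_i=\bB_i\bu$. Hence $\bw\in X_0$. Set $k_i=\min\{1,(n\rho_i)^\lambda\}$, and note that $k_i\geq\rho_i^\lambda$. On $2Q_i\cap2Q_j\cap\Omega$ we have
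\[
\bP_i-\bP_j=(\bc_i-\bc_j-\bs a_{ij})+(\bB_i-\bB_j)\big(\bu-\tfrac12(\bu_i+\bu_j)\big),
\]
so that $|\bP_i-\bP_j|\leq C\rho_ik_i$ and $|\nabla(\bP_i-\bP_j)|\leq Ck_i$. Writing $\bw=\bP_i+\sum_j\chi_j(\bP_j-\bP_i)$, we find
\[
|\nabla\bw-\bB\nabla\bu|\leq Ck_i,\qquad|\nabla^2\bw|\leq C\big(|\nabla^2\bu|+k_i/\rho_i\big)\qquad\text{on }Q_i\cap\Omega.
\]
The first inequality and~\eqref{eq:count} give the pointwise bound. Since $(\lambda-1)\beta=-d$, we have $|Q_i|(k_i/\rho_i)^\beta\leq Cn^{\lambda\beta}$. Summing over $i$ yields $\norm{\nabla^2\bw}_\beta^\beta\leq Cn^{\lambda\beta+1}$, and \eqref{eq:count} completes the proof.
\end{proof}

\begin{proposition}[Pressure estimate]\label{prop:pressure}
Let $\eps\in[0,1]$, $\bv\in\U_+(t)$ and $\E_\eps(\bv,\psi)\leq E$. Suppose that $\Sigma\in L^1(\Omega;\R^{d\times d})$ satisfies
\begin{equation}\label{eq:static}
\langle\D_{\bv}\E_\eps(\bv,\psi),\bw\rangle+\intO\Sigma:\nabla\bw\dx=0\qquad\text{for all }\bw\in X_0.
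\end{equation}
Then
\[
\intO|\bF^{-1}|^{q_*}\dx\leq C_E\,(1+\norm{\Sigma}_1).
\]
\end{proposition}

\begin{proof}
All constants may depend on $E$. In case (a), the claim follows from \eqref{eq:sigma} and~\ref{A2}, so we consider case (b). We apply Lemma~\ref{lem:test} with the least singular value $\sigma$ of $\bF$ and with
\[
\bu=\vD(t)-\bv,\qquad\bB=\cof\bF\,(\nabla\vD(t))^{-1}.
\]
Their norms are bounded by Lemma~\ref{lem:energy}, and $N=1+\intO\sigma^{-q_*}\dx$ is finite. Since $\bB\nabla\bu=\cof\bF-\bB\bF$, the resulting field $\bw\in X_0$ satisfies $\norm{\nabla\bw}_\infty\leq C$ and
\[
\nabla\bw=\cof\bF+\bR\bF,\qquad\bR:=-\bB+(\nabla\bw-\bB\nabla\bu)\bF^{-1},\qquad\norm{\bR}_\infty\leq CN^\lambda.
\]
We insert $\bw$ into~\eqref{eq:static} and use~\eqref{eq:kirchhoff} to obtain
\begin{equation}\label{eq:upper}
\begin{aligned}
-\intO\Pi_\eps:\cof\bF\dx&=\intO\Pi_\eps\bF^T:\bR+\partial_{\bG}\Why(\nabla^2\bv)\tdots\nabla^2\bw+\Sigma:\nabla\bw\dx\\
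&\leq C\big(N^{\lambda+1/\beta}+\norm{\Sigma}_1\big).
\end{aligned}
\end{equation}
The integrand on the left is
\[
-\Pi_\eps:\cof\bF=-g(\psi)^{d-2}\,\partial_{\bA}\Wel(\Fe):\cof\Fe+bJ|\bF^{-1}\bet|^2+\eps q_*J^{1-q_*}|\bF^{-1}|^2.
\]
The last two terms are nonnegative. By~\ref{R} and~\ref{A6}, the first one is at least
\[
cJ^{1-q}|\bF^{-1}|^2-C(1+\Wel(\Fe)).
\]
From \eqref{eq:sigma} and $q>1$ we get $J^{1-q}|\bF^{-1}|^2\geq c\sigma^{-q-1}\geq c\sigma^{-q_*}$, where the last step uses $q+1\geq q_*$ and $\sigma\leq C$. Therefore \eqref{eq:upper} implies
\[
N\leq C\big(N^{\lambda+1/\beta}+\norm{\Sigma}_1\big).
\]
By~\eqref{eq:sublinear} and Young's inequality, $N\leq C(1+\norm{\Sigma}_1)$.
\end{proof}

\begin{remark}\label{rem:static1}
For fixed $t$ and $\psi$, suppose that $\U_+(t)\neq\emptyset$. By Lemma~\ref{lem:energy}, minimizers of $\E_\eps(\cdot,\psi)$ on $\U(t)$ exist for $\eps>0$ and solve~\eqref{eq:static} with $\Sigma=0$. Their determinants are therefore bounded below uniformly in $\eps$. Letting $\eps\to0$, we see that $\E(\cdot,\psi)$ attains its infimum over $\U_+(t)$, at a solution of the Euler--Lagrange equation.
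\end{remark}

As a consequence of Proposition~\ref{prop:pressure}, we can pass to the limit in the equations at any fixed time at which the dissipative forces stay bounded.

\begin{lemma}\label{lem:closed}
Let $\eps_n\to0$ and $t_n\to t$. Let $\bv_n\in\U_+(t_n)$ and $\E_{\eps_n}(\bv_n,\psi_n)\leq E$, with $(\bv_n,\psi_n)\wto(\bv,\psi)$ in $X\times H^1(\Omega)$. Suppose that $(\bv_n,\psi_n)$ solves \eqref{eq:chem} and~\eqref{eq:mech} with $\E_{\eps_n}$ in place of $\E$, for a sequence $(\bS_n,\mu_n)$ that is bounded in $L^2(\Omega)\times H^1(\Omega)$. Then $\bv\in\U_+(t)$,
\begin{equation}\label{eq:limitinverse}
\intO|\bF^{-1}|^{q_*}\dx\leq C_E\big(1+\liminf_{n\to\infty}\norm{\bS_n}_2\big),
\end{equation}
and
\[
\D_{\bv}\E_{\eps_n}(\bv_n,\psi_n)\to\D_{\bv}\E(\bv,\psi)\ \text{ in }X^*,\qquad\D_\psi\E(\bv_n,\psi_n)\wto\D_\psi\E(\bv,\psi)\ \text{ in }H^1(\Omega)^*.
\]
\end{lemma}

\begin{proof}
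Proposition~\ref{prop:pressure} with $\Sigma=2\bF_n\bS_n$ and Lemma~\ref{lem:energy} give $J_n\geq c>0$. Since $\bF_n\to\bF$ uniformly, we obtain $\bv\in\U_+(t)$ and~\eqref{eq:limitinverse}. The limits in the last assertion are prescribed, so we may pass to subsequences and assume that $\psi_n\to\psi$ a.e.

The functions $\partial_\psi W$, evaluated along the sequence, are bounded in $L^2(\Omega)$ and converge a.e. Testing~\eqref{eq:chem} with $\psi_n-\psi$ thus gives $\intO\bC_n^{-1}\nabla\psi_n\cdot\nabla(\psi_n-\psi)\dx\to0$. Hence $\psi_n\to\psi$ in $H^1(\Omega)$. This implies the convergence of $\D_\psi\E$, and the stresses $\Pi_{\eps_n}$ converge to $\Pi$ in $L^1(\Omega)$.

Write $H=\Why$, $\bG_n=\nabla^2\bv_n$ and $\bG=\nabla^2\bv$. We test~\eqref{eq:mech} with $\bv_n-\bv-\vD(t_n)+\vD(t)\in X_0$, whose gradient tends to zero uniformly. This yields
\[
0\leq f_n:=(\partial H(\bG_n)-\partial H(\bG))\tdots(\bG_n-\bG)\to0\qquad\text{in }L^1(\Omega).
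\]
Along a subsequence, $f_n\to0$ a.e.\ with an integrable majorant. By convexity and~\ref{A3}, we have $c|\bG_n|^\beta\leq f_n+C(1+|\bG|^\beta)$. At a.e.\ point, $(\bG_n)$ is thus bounded, and each accumulation point $\bG'$ satisfies $(\partial H(\bG')-\partial H(\bG))\tdots(\bG'-\bG)=0$. Then $H(\bG')=H(\bG)+\partial H(\bG)\tdots(\bG'-\bG)$, so $\partial H(\bG)$ is a subgradient of $H$ at $\bG'$ and equals $\partial H(\bG')$. Therefore $\partial H(\bG_n)\to\partial H(\bG)$ a.e., and also in $L^{\beta/(\beta-1)}(\Omega)$ by dominated convergence.
\end{proof}

\section{The time-discretized system}\label{sec:discrete}

For $M\in\mathbb N$ with $M\geq T$, let $\tau=T/M$ and $t_m=m\tau$. We take $\tau$ also as the regularization parameter. Let $\mathcal Z$ be the set of $\psi\in H^1(\Omega)$ with the same mean as $\psi^0$. For $f$ with zero mean we put $\norm{f}_*=\norm{\nabla(-\Delta)^{-1}f}_2$, where $(-\Delta)^{-1}$ is the inverse of the Neumann Laplacian on functions with zero mean. This norm is equivalent to that of $H^1(\Omega)^*$.

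We write $z=(\bv,\psi)$ and start from $z^0=(\bv^0,\psi^0)$. Given $z^{m-1}$, we set $\DD^{m-1}=\DD(\bC^{m-1},\psi^{m-1})$ and
\[
\mathsf d_m^2(z)=\intO(\bC-\bC^{m-1}):\DD^{m-1}(\bC-\bC^{m-1})\dx+\norm{\psi-\psi^{m-1}}_*^2.
\]
For $r\in(0,\tau]$ we consider the problem
\begin{equation}\label{eq:incremental}
\varphi_m(r)=\min\Big\{\E_\tau(z)+\frac1{2r}\mathsf d_m^2(z)\ \Big|\ z\in\U(t_{m-1}+r)\times\mathcal Z\Big\},
\end{equation}
and we let $z^m$ be a minimizer for $r=\tau$.

\begin{lemma}[Existence and a priori bounds]\label{lem:discrete}
Problem~\eqref{eq:incremental} has minimizers. Each minimizer $z=(\bv,\psi)$ satisfies $\bv\in\U_+(t_{m-1}+r)$, and
\begin{equation}\label{eq:apriori}
\E_\tau(z)\leq C,\qquad\mathsf d_m^2(z)\leq Cr,\qquad\sum_{k=1}^M\frac1\tau\mathsf d_k^2(z^k)\leq C
\end{equation}
with $C$ independent of $M$, $m$ and $r$. Moreover, $z$ solves \eqref{eq:chem} and~\eqref{eq:mech} with $\E_\tau$ in place of $\E$ and with
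\begin{equation}\label{eq:forces}
\bS=\DD^{m-1}\frac{\bC-\bC^{m-1}}r,\qquad\mu=-(-\Delta)^{-1}\frac{\psi-\psi^{m-1}}r+\frac1{|\Omega|}\intO\partial_\psi W\dx.
\end{equation}
In particular, $\norm{\nabla\mu}_2=\norm{\psi-\psi^{m-1}}_*/r$ and $\norm{\mu}_{H^1}\leq C(1+\norm{\nabla\mu}_2)$.
\end{lemma}

\begin{proof}
We argue by induction on $m$. Transport $\bv^{m-1}$ from time $t_{m-1}$ to time $t_{m-1}+r$ by Lemma~\ref{lem:flow}, and keep $\psi^{m-1}$. By \eqref{eq:flowE} and~\eqref{eq:flowC}, this competitor shows that
\begin{equation}\label{eq:onestep}
1+\varphi_m(r)\leq(1+Cr)(1+\E_\tau(z^{m-1})).
\end{equation}
Minimizers exist by Lemma~\ref{lem:energy}, because $\mathsf d_m^2$ is weakly sequentially continuous. They lie in $\U_+(t_{m-1}+r)\times\mathcal Z$ by part (ii) of that lemma. The numbers $\E_\tau(z^0)$ are bounded since $\bv^0\in\U_+(0)$. Iterating~\eqref{eq:onestep} with $r=\tau$ bounds $\E_\tau(z^m)$, and summing it gives the last estimate in~\eqref{eq:apriori}. The first two estimates then follow from~\eqref{eq:onestep} for general $r$.

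Variations of $\bv$ in $X_0$ yield~\eqref{eq:mech}. Variations of $\psi$ yield~\eqref{eq:chem} for $\zeta$ with zero mean, and the constant in~\eqref{eq:forces} is chosen so that it also holds for $\zeta=1$. This constant is bounded by~\eqref{eq:kirchhoff}.
\end{proof}

For $t\in(t_{m-1},t_m]$ we set $\overline z_M(t)=z^m$, $\underline z_M(t)=z^{m-1}$ and $\DD_M(t)=\DD^{m-1}$, and we let $\tilde z_M(t)$ be any minimizer of~\eqref{eq:incremental} for $r=t-t_{m-1}$. The quantities~\eqref{eq:forces} that belong to $\overline z_M$ and $\tilde z_M$ are denoted by $(\overline\bS_M,\overline\mu_M)$ and $(\tilde\bS_M,\tilde\mu_M)$. Finally, $\hat\bC_M$ and $\hat\psi_M$ are the piecewise affine interpolants of $(\bC^m)$ and $(\psi^m)$. Then $\overline\bS_M=\DD_M\partial_t\hat\bC_M$, and $(\hat\psi_M,\overline\mu_M)$ solves~\eqref{eq:diff}.

\begin{lemma}[Discrete energy inequality]\label{lem:degiorgi}
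The function
\[
\Psi_M(t):=\frac12\intO\tilde\bS_M:\DD_M^{-1}\tilde\bS_M+|\nabla\tilde\mu_M|^2\dx-\PP_\tau(t,\tilde z_M,\tilde\bS_M)
\]
is measurable and satisfies
\begin{equation}\label{eq:Psilower}
\Psi_M(t)\geq c\big(\norm{\tilde\bS_M(t)}_2^2+\norm{\tilde\mu_M(t)}_{H^1}^2\big)-C.
\end{equation}
For $k=1,\dots,M$ we have
\begin{equation}\label{eq:discreteEDI}
\E_\tau(z^k)+\frac12\int_0^{t_k}\!\!\intO\partial_t\hat\bC_M:\DD_M\partial_t\hat\bC_M+|\nabla\overline\mu_M|^2\dx\ds+\int_0^{t_k}\Psi_M\ds\leq\E_\tau(z^0).
\end{equation}
\end{lemma}

\begin{proof}
The lower bound follows from~\eqref{eq:Pbound} and Lemma~\ref{lem:discrete}. Fix $m$ and $r\in(0,\tau]$, and let $t=t_{m-1}+r$. Transport $\tilde z_M(t)$ to the time $t_{m-1}+r'$ by Lemma~\ref{lem:flow}, keeping the phase field. Let $f(r')$ be the value at this state of the functional in~\eqref{eq:incremental} with parameter $r'$. Then $f$ is of class $C^1$, and
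\[
\varphi_m\leq f,\qquad\varphi_m(r)=f(r),\qquad f'(r)=\PP_\tau(t,\tilde z_M,\tilde\bS_M)-\frac{\mathsf d_m^2(\tilde z_M)}{2r^2}=-\Psi_M(t).
\]
For each $r_0>0$, Lemma~\ref{lem:flow} and~\eqref{eq:apriori} bound $f'(r')$ uniformly for $r,r'\in[r_0,\tau]$. Hence $\varphi_m$ is locally Lipschitz on $(0,\tau]$, and $\varphi_m'(r)=-\Psi_M(t_{m-1}+r)$ at each interior point of differentiability. In particular, $\Psi_M$ is measurable. We integrate from $r_0$ to $\tau$ and let $r_0\to0$. By \eqref{eq:onestep} and~\eqref{eq:Psilower}, this gives
\[
\varphi_m(\tau)+\int_{t_{m-1}}^{t_m}\Psi_M\ds\leq\E_\tau(z^{m-1}).
\]
Summation over $m$ yields~\eqref{eq:discreteEDI}.
\end{proof}

\section{Passage to the time-continuous limit}\label{sec:limit}

\begin{lemma}[Convergence of the interpolants]\label{lem:conv}
There are a weakly continuous map $z=(\bv,\psi)\colon[0,T]\to X\times H^1(\Omega)$ with $z(0)=z^0$, $\bv(t)\in\U(t)$ and $\E(z(t))\leq C$, and a function $\mu$, such that along a subsequence
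\begin{align*}
\overline z_M(t),\ \underline z_M(t),\ \tilde z_M(t)&\wto z(t)&&\text{in }X\times H^1(\Omega)\text{ for all }t\in(0,T],\\
(\hat\bC_M,\hat\psi_M)&\wto(\bC,\psi)&&\text{in }H^1(0,T;L^2(\Omega)\times H^1(\Omega)^*),\\
(\overline\bS_M,\overline\mu_M)&\wto(\bS,\mu)&&\text{in }L^2(0,T;L^2(\Omega)\times H^1(\Omega)),
\end{align*}
where $\bC=\nabla\bv^T\nabla\bv$ and $\bS=\DD(\bC,\psi)\partial_t\bC$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:energy} and~\ref{lem:discrete}, the pairs $(\hat\bC_M,\hat\psi_M)$ are bounded in $L^\infty(0,T;W^{1,\beta}\times H^1)$ and in $H^1(0,T;L^2\times(H^1)^*)$. Also, $\overline\mu_M$ is bounded in $L^2(0,T;H^1)$. We select a subsequence along which they converge weakly to some $(\bC,\psi)$ and $\mu$. By the Arzel\`a--Ascoli theorem, $(\hat\bC_M,\hat\psi_M)$ converges in $C([0,T];L^2\times(H^1)^*)$.

Fix $t$, and let $(\bv_M,\psi_M)$ be any of the three interpolants at time $t$. The bound $\mathsf d_m^2\leq C\tau$ from~\eqref{eq:apriori} shows that $\bC_M\to\bC(t)$ in $L^2(\Omega)$ and $\psi_M\wto\psi(t)$ in $H^1(\Omega)$. Every weak accumulation point of $(\bv_M)$ in $X$ lies in $\U(t)$, has energy at most $C$, and has Cauchy--Green tensor $\bC(t)$. By Lemma~\ref{lem:rigid}(i) there is exactly one such deformation, which we call $\bv(t)$. This proves the pointwise convergence. The same argument, applied to $\bv(t_n)$ with $t_n\to t$, proves weak continuity.

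Finally, the tensors $\DD_M$ are uniformly bounded and converge to $\DD(\bC,\psi)$ in measure, on $\Omega$ for each $t$ and hence on $(0,T)\times\Omega$. This identifies the weak limit of $\overline\bS_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $z$ and $\mu$ be as in Lemma~\ref{lem:conv}, and write $\DD=\DD(\bC,\psi)$. Weak continuity in $X$ implies $\bv\in C([0,T];C^1(\overline\Omega))$. Thus properties (i) and (iii) of a weak solution hold, and $\Theta$ is closed. The linear equation~\eqref{eq:diff} passes to the limit directly.

\emph{Step 1: Positivity of the determinant.} The functions
\[
\kappa_M(t)=\norm{\overline\bS_M(t)}_2+\norm{\overline\mu_M(t)}_{H^1}
\]
are bounded in $L^2(0,T)$. By Fatou's lemma, $\liminf_M\kappa_M$ belongs to $L^2(0,T)$. At each time where it is finite, Lemma~\ref{lem:closed} applies along a subsequence. Hence $\Theta$ has measure zero, and \eqref{eq:limitinverse} gives $\bF^{-1}\in L^{2q_*}(0,T;L^{q_*}(\Omega))$. In case (a), Lemma~\ref{lem:energy}(ii) shows that $\Theta=\emptyset$.

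\emph{Step 2: The equations.} Fix $\bw\in X_0$ and set
\[
a_M(t)=\langle\D_{\bv}\E_\tau(\overline z_M(t)),\bw\rangle=-\intO\overline\bS_M:e_{\overline\bF_M}(\bw)\dx,\qquad a(t)=\langle\D_{\bv}\E(z(t)),\bw\rangle,
\]
the latter for $t\notin\Theta$. Since $\overline\bF_M\to\bF$ pointwise and boundedly, $a_M$ converges weakly in $L^2(0,T)$ to $-\intO\bS:e_{\bF}(\bw)\dx$. On the other hand, for each $K>0$, Lemma~\ref{lem:closed} shows that
\[
\mathbf 1_{\{\kappa_M\leq K\}}(a_M-a)\to0\qquad\text{pointwise on }(0,T]\setminus\Theta.
\]
As $|\{\kappa_M>K\}|\leq CK^{-2}$, it follows that $a_M\to a$ in measure. The weak limit and the limit in measure coincide. Since $X_0$ is separable, we obtain~\eqref{eq:mech} for a.a.~$t$ and all $\bw$. The same argument gives~\eqref{eq:chem}.

\emph{Step 3: Time regularity.} Let $t_0\notin\Theta$ and $\bu(t)=\bv(t)-\vD(t)\in X_0$. We have
\[
\bC(t')-\bC(t)=e_{\bA}(\bv(t')-\bv(t)),\qquad\bA=\tfrac12(\bF(t)+\bF(t')).
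\]
For $t,t'$ near $t_0$, the field $\bA$ is uniformly close to $\bF(t_0)$. Lemma~\ref{lem:rigid}(ii) for $\bv(t_0)$ and absorption then give
\[
\norm{\bu(t')-\bu(t)}_{H^1}\leq C\big(\norm{\bC(t')-\bC(t)}_2+|t'-t|\big).
\]
This proves property (ii). It also shows that, for a.a.~$t$, we have $\partial_t\bC=e_{\bF}(\partial_t\bv)$ and $\partial_t\bu(t)$ lies in the closure of $X_0$ in $H^1(\Omega)$. So does $\partial_t\bv-\bphi(t,\bv)$, because $\bphi(t,\bv)-\partial_t\vD(t)\in X_0$.

\emph{Step 4: The energy inequality.} We claim that for a.a.~$t$,
\begin{equation}\label{eq:slope}
\liminf_{M\to\infty}\Psi_M(t)\geq\frac12\intO\partial_t\bC:\DD\,\partial_t\bC+|\nabla\mu|^2\dx-\PP(t,z,\bS).
\end{equation}
Fix a time at which the conclusions of Steps 2 and 3 hold and the left-hand side is finite. Pass to a subsequence that realizes the lower limit. By~\eqref{eq:Psilower}, we may assume that $\tilde\bS_M(t)\wto\tilde\bS$ in $L^2(\Omega)$ and $\tilde\mu_M(t)\wto\tilde\mu$ in $H^1(\Omega)$. By Lemma~\ref{lem:closed}, the state $z(t)$ solves \eqref{eq:chem} and~\eqref{eq:mech} also with $(\tilde\bS,\tilde\mu)$. Hence $\tilde\mu=\mu(t)$, and $\intO(\tilde\bS-\bS):e_{\bF}(\bw)\dx=0$ for all $\bw\in X_0$. By Step 3 we may take $\bw=\partial_t\bv-\bphi(t,\bv)$, which gives
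\begin{equation}\label{eq:ortho}
\intO(\tilde\bS-\bS):\partial_t\bC\dx=\PP(t,z,\tilde\bS)-\PP(t,z,\bS).
\end{equation}
Moreover, $\bphi(t,\tilde\bv_M)\wto\bphi(t,\bv)$ in $X$, so Lemma~\ref{lem:closed} yields $\PP_\tau(t,\tilde z_M,\tilde\bS_M)\to\PP(t,z,\tilde\bS)$. Since $\DD_M^{-1/2}\tilde\bS_M\wto\DD^{-1/2}\tilde\bS$ in $L^2(\Omega)$, we obtain
\[
\liminf_{M\to\infty}\Psi_M(t)\geq\frac12\intO\tilde\bS:\DD^{-1}\tilde\bS+|\nabla\mu|^2\dx-\PP(t,z,\tilde\bS).
\]
By convexity, $\frac12\tilde\bS:\DD^{-1}\tilde\bS\geq\frac12\partial_t\bC:\DD\,\partial_t\bC+(\tilde\bS-\bS):\partial_t\bC$. Together with~\eqref{eq:ortho}, this proves~\eqref{eq:slope}.

Now fix any $t\in(0,T]$, and use~\eqref{eq:discreteEDI} with $t\in(t_{k-1},t_k]$. The right-hand side tends to $\E(z^0)$. The energy is lower semicontinuous by Lemma~\ref{lem:energy}. The lower limit of the first integral is at least half of the dissipation in~\eqref{eq:EDI}, because $\DD_M^{1/2}\partial_t\hat\bC_M\wto\DD^{1/2}\partial_t\bC$ and $\nabla\overline\mu_M\wto\nabla\mu$ in $L^2$. For the second integral we use $\Psi_M\geq-C$, Fatou's lemma and~\eqref{eq:slope}, which supply the other half and the power. This yields~\eqref{eq:EDI}.
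\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}

Let now $0<q<q_*-1$, that is, $\lambda(q+1)<d$. We take a body with a pointed tip and clamp it along a face that is only of class $C^{1,\kappa}$, with $\kappa$ slightly larger than $\lambda$. When the body is sheared, the shape of this face forces $J$ to grow like $|x|^\kappa$ away from the tip. The total pressure then stays small however close $J(0)$ comes to zero, and it cannot balance the compression.

We choose parameters $\kappa\in(\lambda,1)$ with $\kappa(q+1)<d$, $\theta\in(0,1)$, $K\geq1$ and $\delta\in(0,\theta^{q+1})$, in this order. Put $\gamma=\beta(\kappa-\lambda)$ and
\[
h(x)=x_d+\frac{\theta}{1+\kappa}|x_1|^{1+\kappa},\qquad
\Omega=\big\{x\mid0<h(x)<x_1<1,\ \ 0<x_j<x_1\text{ for }1<j<d\big\}.
\]
Let $\GD=\partial\Omega\cap\{h=0\}$ and $\Omega_r=\Omega\cap\{x_1<r\}$. The map $x\mapsto(x_1,\dots,x_{d-1},h(x))$ is a volume-preserving $C^1$ diffeomorphism from $\Omega$ onto a fixed triangle or pyramid, with uniform bi-Lipschitz constants. Hence $\Omega$ is a Lipschitz domain, and the scaled Morrey and Gagliardo--Nirenberg inequalities on $\Omega_r$ and $\Omega_r\setminus\overline{\Omega_{r/2}}$ hold with constants depending only on $d$ and $\beta$. On $\Omega$ we have
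\begin{equation}\label{eq:h}
\nabla h=\be_d+\theta x_1^\kappa\be_1,\qquad\nabla^2h=\theta\kappa x_1^{\kappa-1}\be_1\otimes\be_1,\qquad\int_{\Omega_r}|\nabla^2h|^\beta\dx\leq\frac{\theta^\beta r^\gamma}{\gamma}.
\end{equation}

Let $\vD=\mathrm{id}$, $g\equiv1$ and $\bn=\be_d-\be_1$. With $K_1=1$ and $K_j=K$ for $j\geq2$, we define
\begin{align*}
\Wel(\bA)&=|\bA\bn|^2+\det\bA+\delta\big(|\bA|^p+(\det\bA)^{-q}\big),\\
\Why(\bG)&=\tfrac1\beta|\bG|_K^\beta,\qquad|\bG|_K^2=\sum_{i,j,k}K_j^2K_k^2G_{ijk}^2.
\end{align*}
The anisotropy of $\Why$ will be removed by scaling at the end. The initial deformation is
\[
\bv^0(x)=x+h(x)\,(\theta\be_d-\bn).
\]
It satisfies $J^0=\theta(1+x_1^\kappa)$ and $|\bF^0\bn|\leq C\theta$. Thus $\bv^0\in\U_+(0)$, and \eqref{eq:h} together with $\delta<\theta^{q+1}$ gives
\begin{equation}\label{eq:E0}
\E(\bv^0,1)\leq C\theta.
\end{equation}
Here and in the next proof, constants may depend on $d,\beta,p,q,\kappa$, but not on $\theta,K,\delta$.

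\begin{proposition}\label{prop:counter}
The parameters can be chosen such that the following holds. There are no $\bv\in\U(0)$ and $\Sigma\in L^1(\Omega)$ with $\E(\bv,1)\leq\E(\bv^0,1)$, $J^{-q-1}\in L^1(\Omega)$ and $\norm{\Sigma}_1\leq\theta$ that satisfy
\begin{equation}\label{eq:counterEL}
\intO(\partial_{\bA}\Wel(\bF)+\Sigma):\nabla\bw+\partial_{\bG}\Why(\nabla^2\bv)\tdots\nabla^2\bw\dx=0\qquad\text{for all }\bw\in X_0.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such $\bv$ and $\Sigma$ exist. Set $\bu=\bv-\mathrm{id}\in X_0$ and $\omega(r)=\int_{\Omega_r}|\nabla^2\bu|_K^\beta\dx$. Since $\bu$ vanishes on $\GD$, we have $\nabla\bu=\partial_d\bu\otimes\nabla h$ there. In particular, $\bF(0)=\bI+\bs\xi\otimes\be_d$ with $\bs\xi=\partial_d\bu(0)$.

\emph{Step 1: The total pressure is of order one.} By~\eqref{eq:E0}, we have $\omega(1)+\norm{\bF\bn}_2^2\leq C\theta$. Morrey's inequality gives $|\bF-\bF(0)|\leq C\theta^{1/\beta}$, and therefore $|\bn+\bs\xi|=|\bF(0)\bn|\leq C\theta^{1/\beta}$. Thus, uniformly in $\Omega$,
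\[
\bF=\bI-\bn\otimes\be_d+O(\theta^{1/\beta}),\qquad\cof\bF=\be_d\otimes\bn+O(\theta^{1/\beta}),\qquad\xi_1=1+O(\theta^{1/\beta}).
\]
The elastic stress is
\[
\partial_{\bA}\Wel(\bF)=2\bF\bn\otimes\bn+\delta p|\bF|^{p-2}\bF+(1-\delta qJ^{-q-1})\cof\bF.
\]
We test~\eqref{eq:counterEL} with $\bw=h\be_d$. Then $\cof\bF:\nabla\bw=1+O(\theta^{1/\beta})$ and $|\nabla^2\bw|_K=|\nabla^2h|$. By~\eqref{eq:h}, all terms without $\cof\bF$ are $O(\theta^{1/\beta})$. Once $\kappa$ is chosen, we can therefore fix $\theta$ so small that
\begin{equation}\label{eq:totalpressure}
\xi_1\geq\frac12,\qquad\frac{|\Omega|}2\leq\delta q\intO J^{-q-1}\dx\leq2|\Omega|.
\end{equation}
In particular, $\norm{\partial_{\bA}\Wel(\bF)+\Sigma}_1\leq C$.

\emph{Step 2: Decay at the tip.} Let $r\leq1$, and let $D$ be either $\Omega_r$ or $\Omega_r\setminus\overline{\Omega_{r/2}}$. For $x^*\in\GD\cap\overline D$ we set $\bU=\bu-h\,\partial_d\bu(x^*)\in X_0$. Then $\nabla\bU(x^*)=0$ and $\partial_d\nabla\bU=\nabla\partial_d\bu$, and Morrey's inequality gives
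\[
\norm{\partial_d\bU}_{L^\infty(D)}\leq Cr^\lambda\norm{\nabla\partial_d\bu}_{L^\beta(D)}.
\]
On $\GD$ we have $\bU=0$ and $\nabla\bU=\partial_d\bU\otimes\nabla h$. The set $D$ consists of segments in direction $\be_d$ that start on $\GD$ and have length at most $r$. We integrate along them and use $K|\nabla\partial_d\bu|\leq|\nabla^2\bu|_K$ to obtain
\begin{equation}\label{eq:poincare}
r^{-2}\norm{\bU}_{L^\beta(D)}+r^{-1}\norm{\nabla\bU}_{L^\beta(D)}\leq\frac{C(d,\beta)}K\Big(\int_D|\nabla^2\bu|_K^\beta\dx\Big)^{1/\beta}.
\end{equation}

Take $D=\Omega_r\setminus\overline{\Omega_{r/2}}$. Let $\chi=\chi(x_1)\in[0,1]$ be a smooth cutoff with $\chi=1$ for $x_1\leq r/2$, $\chi=0$ for $x_1\geq r$, and $|\chi^{(k)}|\leq Cr^{-k}$ for $k=1,2$. The field $\bw=\chi\bU\in X_0$ satisfies
\begin{align*}
|\nabla^2\bw-\chi\nabla^2\bu|_K&\leq C\chi|\nabla^2h|+2K|\chi'||\nabla\bU|+|\chi''||\bU|,\\
\norm{\nabla\bw}_\infty\leq C\norm{\nabla\bU}_{L^\infty(\Omega_r)}&\leq Cr^\lambda\big(\omega(r)^{1/\beta}+r^{\gamma/\beta}\big).
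\end{align*}
We insert it into~\eqref{eq:counterEL}. H\"older's inequality, \eqref{eq:h} and~\eqref{eq:poincare} yield
\[
\omega(r/2)\leq C_0\big(\omega(r)-\omega(r/2)\big)+C\omega(r)^{1-1/\beta}r^{\gamma/\beta}+Cr^\lambda\big(\omega(r)^{1/\beta}+r^{\gamma/\beta}\big),
\]
where $C_0$ depends only on $d$ and $\beta$. If $\gamma\leq\lambda$, Young's inequality bounds the last two terms by $\frac12\omega(r)+Cr^\gamma$. Hence
\[
\omega(r/2)\leq\vartheta\,\omega(r)+Cr^\gamma,\qquad\vartheta=\frac{C_0+1/2}{C_0+1}<1.
\]
Since $\vartheta$ depends only on $d$ and $\beta$, we may choose $\kappa$ at the outset so close to $\lambda$ that $\gamma\leq\lambda$ and $2^\gamma\vartheta<1$. Iteration then gives $\omega(r)\leq Cr^\gamma$ for all $r\leq1$.

\emph{Step 3: The total pressure is small.} Now take $D=\Omega_r$ and $x^*=0$, so that $\bU=\bu-h\bs\xi$. By Step 2, \eqref{eq:h} and~\eqref{eq:poincare},
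\[
\norm{\nabla\bU}_{L^\beta(\Omega_r)}\leq CK^{-1}r^{1+\gamma/\beta},\qquad\norm{\nabla^2\bU}_{L^\beta(\Omega_r)}\leq Cr^{\gamma/\beta}.
\]
The Gagliardo--Nirenberg inequality on $\Omega_r$ gives
\[
\norm{\nabla\bU}_{L^\infty(\Omega_r)}\leq C\Big(\norm{\nabla\bU}_{L^\beta(\Omega_r)}^\lambda\norm{\nabla^2\bU}_{L^\beta(\Omega_r)}^{1-\lambda}+r^{-d/\beta}\norm{\nabla\bU}_{L^\beta(\Omega_r)}\Big)\leq CK^{-\lambda}r^\kappa.
\]
Since $\bF=\bI+\bs\xi\otimes\nabla h+\nabla\bU$, it follows that
\[
J(x)\geq1+\bs\xi\cdot\nabla h(x)-CK^{-\lambda}x_1^\kappa=J(0)+\big(\theta\xi_1-CK^{-\lambda}\big)x_1^\kappa.
\]
We have $J(0)\geq0$ and $\xi_1\geq\frac12$, so we can fix $K$ such that $J\geq\frac\theta4x_1^\kappa$. As $\kappa(q+1)<d$, we conclude that
\[
\delta q\intO J^{-q-1}\dx\leq C\delta\,\theta^{-q-1}.
\]
For small $\delta$ this contradicts~\eqref{eq:totalpressure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
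Fix the parameters from Proposition~\ref{prop:counter}, and substitute $x=\Lambda x'$ with $\Lambda=\operatorname{diag}(K_1,\dots,K_d)$. In the new coordinates, the domain is $\Lambda^{-1}\Omega$, the boundary map is $x'\mapsto\Lambda x'$, the hyperstress potential is $|\bG|^\beta/\beta$, and the elastic energy is $\bA\mapsto\Wel(\bA\Lambda^{-1})$. The latter is frame-indifferent and satisfies~\ref{A2}, and also \ref{R} by Remark~\ref{rem:R}. The energy and the weak form change only by a constant factor. Hence Proposition~\ref{prop:counter} holds for the new data, with the bound $\norm{\Sigma}_1\leq\theta'$ for some $\theta'>0$. We use these data from now on.

Let $\DD=\nu\,\mathrm{Id}$, and suppose that $(\bv,\psi)$ is a weak solution satisfying~\eqref{eq:EDI}. Since $\PP=0$, we have $\E(\bv(t),\psi(t))\leq\E(\bv^0,1)$, and $\norm{\bF}_\infty\leq C$ independently of $\nu$. By~\eqref{eq:diff}, the function $\psi-1$ has zero mean. We combine \eqref{eq:diff} and~\eqref{eq:chem} with $(\psi^3-\psi)(\psi-1)\geq-\frac14(\psi-1)^2$ to find
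\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{\psi-1}_*^2=-\intO\mu(\psi-1)\dx\leq-c\norm{\nabla\psi}_2^2+\frac a4\norm{\psi-1}_*\norm{\nabla\psi}_2\leq C\norm{\psi-1}_*^2.
\]
Thus $\psi\equiv1$, and \eqref{eq:mech} is equation~\eqref{eq:counterEL} with $\Sigma=2\nu\bF\partial_t\bC$. By~\eqref{eq:EDI},
\[
\int_0^T\norm{\Sigma}_1^2\ds\leq C\nu^2\int_0^T\norm{\partial_t\bC}_2^2\ds\leq C\nu\,\E(\bv^0,1).
\]
If $\nu$ is small, then $\norm{\Sigma(t)}_1\leq\theta'$ on a set of times of positive measure. This set contains a time $t\notin\Theta$ at which \eqref{eq:mech} holds, contradicting Proposition~\ref{prop:counter}.
\end{proof}

\begin{remark}\label{rem:static2}
Proposition~\ref{prop:counter} does not assume that $J>0$ on $\overline\Omega$. It also excludes solutions of the force balance whose determinant has zeros while the pressure remains integrable. With $\Sigma=0$, it shows that in this example the determinant of every minimizer of $\E(\cdot,1)$ on $\U(0)$ vanishes somewhere in $\overline\Omega$. So the exponent $q_*-1$ is optimal in Remark~\ref{rem:static1} as well.
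\end{remark}

\end{document}
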